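\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\B}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\Mf}{\mathcal M^f_\infty}
\newcommand{\one}{\mathbf 1}
\newcommand{\dimh}{\dim_{\rm H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hausdorff measure and dimension for matrix sequences]{Hausdorff measure and dimension in inhomogeneous Diophantine approximation with matrix sequences}
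\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A_n)$ be a sequence of real invertible $d\times d$ matrices, and let $W$ be the set of $x\in[0,1)^d$ such that $A_nx$ is within $\psi(n)$ of $y$ modulo one for infinitely many $n$. We give a series, defined by counting integer vectors, whose convergence or divergence decides whether the Hausdorff $f$-measure of $W$ is zero or full. This law holds for every $y$ if the sequence is lacunary, $\psi$ is non-increasing and $f(r)=r^s$. For lacunary sequences of diagonal matrices, or of commuting integer matrices, it holds for all $\psi$ and all dimension functions $f$. For almost every $y$ it holds for all separated sequences, with no condition on growth, on $\psi$ or on $f$.

As a consequence, the two-sided dimension estimate of Hu, Huang, Li and Wu is replaced by an exact formula throughout their class of exponentially growing sequences. For simultaneously diagonalizable integer matrices we determine the dimension for every $y$ and $\psi$, however slowly the singular values tend to infinity. Counterexamples show that the main hypotheses cannot be omitted.
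\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $\I=[0,1)^d$. Write $|z|$ for the Euclidean norm of $z\in\R^d$ and $\|z\|_d=\dist(z,\Z^d)$. Given a sequence $\cA=(A_n)_{n\in\N}\subset GL_d(\R)$, a function $\psi:\N\to(0,\frac12]$ and a point $y\in\I$, put
\[
W(\cA,\psi,y)=\{x\in\I:\ \|A_nx-y\|_d<\psi(n)\text{ for infinitely many }n\}.
\]
The choice $A_n=nI$ gives the classical sets of simultaneous Diophantine approximation. For these, theorems of Khintchine--Jarn\'ik type express the Lebesgue measure, the Hausdorff measures and the Hausdorff dimension through one family of series; see \cite{BDV}. For an integer matrix $A$, the choices $A_n=A^n$ and $A_n=A^n-I$ give shrinking target sets and recurrence sets.

Let $\sigma_1(A)\le\dots\le\sigma_d(A)=\|A\|$ be the singular values of $A$. Hu, Huang, Li and Wu \cite[Theorem 1.1]{HHLW} considered general sequences with
\begin{equation}\label{growth}
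0<\liminf_{n\to\infty}\frac{\log\sigma_1(A_n)}n\le\limsup_{n\to\infty}\frac{\log\sigma_d(A_n)}n<\infty,
\end{equation}
and proved for non-increasing $\psi$ that
\begin{equation}\label{old}
\underline s(\cA,\psi)\le\dimh W(\cA,\psi,y)\le\overline s(\cA,\psi),
\end{equation}
with equality for diagonal matrices. The lower bound depends on $\psi$ and the singular values. The upper bound also involves the successive minima of $A_n^{-1}\Z^d$, and they conjectured that it is always the dimension. Our purpose is to replace \eqref{old} by a theory of Khintchine--Jarn\'ik type, and to go beyond \eqref{growth}.

\subsection{The problem set up and main results}

By a \emph{dimension function} we mean a continuous non-decreasing $f:(0,1]\to(0,\infty)$, tending to $0$ at $0$, for which
\[
h(R):=R^df(1/R)
\]
is non-decreasing on $[1,\infty)$. The letter $h$ keeps this meaning throughout. We write $\cH^f$ for Hausdorff $f$-measure and $\cL^d$ for Lebesgue measure.

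\begin{definition}
For $1\le R\le\infty$ let
\[
K_n(R)=\{k\in\Z^d:\ |k|\le1/\psi(n),\ |A_n^Tk|\le R\},\qquad M_n(R)=\#K_n(R),
\]
and put
\[
\Phi_n(f)=\inf_{1\le R<\infty}\frac{h(R)}{M_n(R)}.
\]
We write $\Phi_n(s)$ when $f(r)=r^s$. With the convention $\inf\emptyset=d$, let
\[
s(\cA,\psi)=\inf\Big\{s\in(0,d]:\ \sum_n\Phi_n(s)<\infty\Big\}.
\]
We say that the \emph{zero--full law} holds if, for every ball $B\subset\I$,
\[
\cH^f\big(W(\cA,\psi,y)\cap B\big)=
\begin{cases}
0&\text{if }\sum_n\Phi_n(f)<\infty,\\
\cH^f(B)&\text{if }\sum_n\Phi_n(f)=\infty.
\end{cases}
\]
\end{definition}

The ratio $h(R)/M_n(R)$ represents the cost of covering the solutions of the $n$-th inequality by cubes of side $1/R$. Up to constant factors, $\Phi_n(d)$ is $\psi(n)^d$, and for $A_n=nI$ the number $\Phi_n(f)$ is the classical $\min\{1,n^df(\psi(n)/n)\}$.

\begin{definition}
The sequence $\cA$ is
\begin{itemize}
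\item \emph{lacunary} if there are $C_0\ge1$ and $0<\theta<1$ with $\|A_mA_n^{-1}\|\le C_0\theta^{n-m}$ for all $m\le n$;
\item \emph{separated} if $\inf\{|(A_m-A_n)^Tk|:\ m\ne n,\ k\in\Z^d\setminus\{0\}\}>0$;
\item \emph{rationally commutative} if all $A_n$ lie in the real linear span of a set of pairwise commuting integer matrices.
\end{itemize}
\end{definition}

For integer matrices, separation just means that $\det(A_m-A_n)\ne0$ for $m\ne n$. Real diagonal matrices, powers of a real matrix in Jordan form and commuting integer matrices all give rationally commutative sequences.

\medskip
\noindent\textbf{Problem 1:} \emph{What is the Hausdorff measure of $W(\cA,\psi,y)$?}

\begin{thm}\label{main}
Let $\cA\subset GL_d(\R)$ be lacunary. The zero--full law holds for every $y\in\I$ in each of the following cases:
\begin{itemize}
\item[(a)] $\psi$ is non-increasing and $f(r)=r^s$ with $0<s\le d$;
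\item[(b)] $\psi$ is non-increasing, $\cA$ satisfies \eqref{growth}, and $f$ is a dimension function that is regularly varying at $0$;
\item[(c)] $\cA$ is rationally commutative, $\psi$ is arbitrary, and $f$ is any dimension function.
\end{itemize}
\end{thm}

Every sequence with $\sigma_1(A_n)\to\infty$ has a lacunary subsequence. This lets us close the gap in \eqref{old} with no lacunarity assumption. Let $V\ne\{0\}$ be a rational subspace of $\R^d$, of dimension $p$, and let $H(V)=\covol(V\cap\Z^d)$. Let $\sigma^V_{n,1}\le\dots\le\sigma^V_{n,p}$ be the singular values of $A_n^T:V\to\R^d$. Put $l^V_{n,j}=\frac1n\log\sigma^V_{n,j}$, $\tau_n=-\frac1n\log\psi(n)$ and
\[
s_n(V,i)=d-p+\frac{\frac1n\log H(V)+i\,l^V_{n,i}+\sum_{j>i}l^V_{n,j}}{\tau_n+l^V_{n,i}},\qquad1\le i\le p.
\]
The classes $\mathcal G^s(\I)$ of sets with large intersection are recalled in Section \ref{principle}.

\begin{cor}\label{dim}
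Let $\cA\subset GL_d(\R)$ satisfy $\sum_n\sigma_1(A_n)^{-\varepsilon}<\infty$ for every $\varepsilon>0$, as is the case under \eqref{growth}. Then for every $\psi$ and every $y$,
\[
\dimh W(\cA,\psi,y)=s(\cA,\psi)=d-\liminf_{n\to\infty}\,\sup_{R>1}\frac{\log M_n(R)}{\log R}
=\limsup_{n\to\infty}\,\inf_V\min_i s_n(V,i),
\]
and $W(\cA,\psi,y)\in\mathcal G^{s(\cA,\psi)}(\I)$.
\end{cor}

The subspace $V=\R^d$ alone gives the bound called $\hat s$ in \cite{HHLW}. The other subspaces carry information which the singular values and the lattices $A_n^{-1}\Z^d$ do not contain.

\begin{example}\label{ex}
For $n\ge2$ let $A_n=\left(\begin{smallmatrix}2^{2n}&0\\2^{6n}&2^{5n}\end{smallmatrix}\right)$ and $\psi(n)=2^{1-n}$. The sequences $(A_n)$ and $(A_n^T)$ have the same singular values and the same lattices, and $\underline s=3/2$, $\overline s=12/7$ for both. However,
\[
\dimh W((A_n),\psi,y)=5/3,\qquad\dimh W((A_n^T),\psi,y)=12/7.
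\]
So neither $\overline s$ nor any other formula in these data gives the dimension in general.
\end{example}

Corollary \ref{dim} still excludes slowly growing sequences such as $A_n=nI$.

\medskip
\noindent\textbf{Problem 2:} \emph{What remains true when no rate of growth is assumed?}
\medskip

For a typical target the whole law survives. The matrices need not even be expanding.

\begin{thm}\label{typical}
Let $\cA\subset GL_d(\R)$ be separated, let $\psi$ be arbitrary, and let $f$ be any dimension function. Then the zero--full law holds for almost every $y\in\I$. In particular, $\dimh W(\cA,\psi,y)=s(\cA,\psi)$ for almost every $y$.
\end{thm}

The next result treats every target and assumes no separation. Many matrices may then agree on a subspace, and it can be cheaper to cover the corresponding sets together. For a finite non-empty $P\subset\N$ let
\[
K_P(R)=\Big\{k\in\bigcap_{n\in P}K_n(R):\ A_n^Tk\text{ is the same for all }n\in P\Big\}.
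\]
Define $M_P$ and $\Phi_P$ from $K_P$ as before. Let $s^*(\cA,\psi)$ be the infimum of those $s\in(0,d]$ for which some partition $\mathcal P$ of $\N$ into finite sets satisfies
\[
\sum_{P\in\mathcal P}\Phi_P(s)<\infty,
\]
again with $\inf\emptyset=d$. Clearly $s^*\le s$. If $\cA$ is separated, then $\Phi_P(s)=1$ whenever $\#P\ge2$, and so $s^*=s$.

\begin{thm}\label{integer}
Let $\cA$ be a sequence of non-singular integer matrices that are simultaneously diagonalizable over $\mathbb C$, with $\sigma_1(A_n)\to\infty$. Then for every $\psi$ and every $y$,
\[
\dimh W(\cA,\psi,y)=s^*(\cA,\psi)\qquad\text{and}\qquad W(\cA,\psi,y)\in\mathcal G^{s^*(\cA,\psi)}(\I).
\]
\end{thm}

One would like a single statement covering all separated sequences, all $y$, all $\psi$ and all $f$. That statement is false, even at the level of dimension.

\begin{thm}\label{sharp}
Let $y=0$ and write $W=W(\cA,\psi,0)$.
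\begin{enumerate}
\item For every $C>0$ there are a separated sequence of $2\times2$ integer matrices with $\sigma_1(A_n)\ge n^C$ and a non-increasing $\psi$ such that $\dimh W<2=s^*(\cA,\psi)=s(\cA,\psi)$.
\item There are a lacunary $\cA\subset GL_2(\R)$ and a function $\psi$ with $\sum\Phi_n(3/2)=\infty$ and $\cH^{3/2}(W)=0$.
\item There are a lacunary $\cA\subset GL_2(\R)$, a non-increasing $\psi$ and a dimension function $f$ with $\sum\Phi_n(f)=\infty$ and $\cH^f(W)=0$.
\item Let $d=1$ and $0<\varepsilon_n\to0$. There are positive integers $A_n$ with $A_{n+1}\ge(1+\varepsilon_n)A_n$ for large $n$, and a non-increasing $\psi$, such that $\sum\psi(n)=\infty$ and $\cL^1(W)=0$.
\end{enumerate}
\end{thm}

\begin{rem}
By (1), no polynomial growth rate suffices in Corollary \ref{dim}, the exceptional set in Theorem \ref{typical} can be non-empty, and Theorem \ref{integer} fails for general integer matrices. By (2) and (3), Theorem \ref{main}(a) extends neither to all $\psi$ nor to all $f$. By (4), lacunarity cannot be replaced by a gap tending to zero. We do not determine the dimension for a prescribed $y$ and a general real sequence of polynomial growth, even when $d=1$.
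\end{rem}

\begin{rem}
The restriction $\psi\le\frac12$ is harmless. If $\psi(n)>\frac12$ infinitely often, then Theorem \ref{main} or \ref{typical}, applied to a subsequence with $\psi\equiv\frac12$, gives full Lebesgue measure. Also, the proofs of Theorem \ref{main} and Corollary \ref{dim} apply unchanged when $y$ depends on $n$.
\end{rem}

\subsection{Applications to shrinking target sets and recurrence sets}\label{appl}

Let $A$ be an integer matrix whose eigenvalues satisfy $1<|\lambda_1|\le\dots\le|\lambda_d|$. The shrinking target set and the recurrence set of $x\mapsto Ax\bmod1$ are
\[
S(\psi,y)=W((A^n)_n,\psi,y),\qquad R(\psi)=W((A^n-I)_n,\psi,0).
\]

\begin{cor}\label{dyn}
Let $\psi$, $y$ and the dimension function $f$ be arbitrary, and form $\Phi_n(f)$ with $A_n=A^n$. Then
\[
\cH^f(S(\psi,y))=\cH^f(R(\psi))=
\begin{cases}
0&\text{if }\sum_n\Phi_n(f)<\infty,\\
\cH^f(\I)&\text{if }\sum_n\Phi_n(f)=\infty.
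\end{cases}
\]
If the characteristic polynomial of $A$ is irreducible over $\mathbb Q$, the series may be replaced by
\[
\sum_{n=1}^\infty\ \inf_{0<r\le1}f(r)\prod_{j=1}^d\max\Big\{|\lambda_j|^n,\frac{\psi(n)}r\Big\}.
\]
\end{cor}

\subsection{Connection to previous works}

\subsubsection{Dynamical Diophantine approximation}
The dimension of $S(\psi,y)$ was first studied by Hill and Velani \cite{HV}. Later formulae and bounds are due to Li, Liao, Velani and Zorin \cite{LLVZ} and to Hu, Persson, Wu and Zhang \cite{HPWZ}. For recurrence see \cite{HL}, and for a recent survey see \cite{HHL}. The work closest to ours is \cite{HHLW}.

On the side of measure, He \cite{He2} proved Hausdorff measure dichotomies for $\beta$-transformations and their products, which form a diagonal setting. Tan and Zhou \cite{TZ}, extending \cite{PVZZ}, proved a counting theorem for expanding integer matrices with $\inf_n\sigma_1(A_{n+1}A_n^{-1})>1$. For such sequences their result contains the case $s=d$ of Theorem \ref{main}(a), without monotonicity of $\psi$.

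\subsubsection{Mass Transference Principle}
The lower bound in \eqref{old} comes from a version for rectangles of the Mass Transference Principle \cite{BV}. We work with Hausdorff content instead, as in \cite{KR,EB,He1}. The passage from content bounds for open sets to large intersection and full measure goes back to Falconer \cite{Fa} and He \cite{He1}. Testing it with measures that converge to $\cL^d$ is an idea of Persson and Reeve \cite{PR}, who use energy. To reach the critical Hausdorff measure we replace energy by an analogue for contents of the Chung--Erd\H os inequality \cite{CE}. Series with a lattice point count in the denominator also occur in the work of Kim and Neckrasov \cite{KN} on twisted approximation.

\subsubsection{One-dimensional Diophantine approximation}
For $d=1$ and distinct positive integers, Theorem \ref{integer} is known. See Rynne \cite{Ry} for $y=0$, and Yu \cite{Yu} and the result of Li, Li and Wu quoted in \cite[\S1.3.3]{HHLW} for general $y$. Like Yu, we combine Fourier series with divisor estimates. Theorem \ref{typical} extends the doubly metric theorem of Cassels \cite[Chapter VII]{Ca2}, from which we take the idea of gaining pairwise independence by averaging over $y$. Theorem \ref{sharp}(4) adapts constructions of Duffin and Schaeffer \cite{DS} and Cassels \cite{Ca1}.

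\subsection{The organization of this paper}
Section \ref{principle} states the general principles behind all our lower bounds. They are proved in Section \ref{proofprinciple}, after the preliminaries of Section \ref{prelim}. Section \ref{proofmain} treats lacunary sequences and Corollary \ref{dim}, and Section \ref{proofslow} treats Problem 2. The examples and Corollary \ref{dyn} occupy the last two sections.

\section{A transference principle for Hausdorff content}\label{principle}

Dyadic cubes are half-open and contained in $\I$, and $\ell(D)$ is the side length of $D$. A number $R$ is called dyadic if $R\in\{1,2,4,\dots\}$. Fix a dimension function $f$. For $E\subset\I$ let
\[
\Mf(E)=\inf\Big\{\sum_if(\ell(D_i)):\ E\subset\bigcup_iD_i,\ D_i\text{ dyadic cubes}\Big\}.
\]
Comparing covers gives $\Mf\le3^d\cH^f$. Since $f(2r)\le2^df(r)$, we also have $\cH^f(E)=0$ whenever $\Mf(E)=0$.

We call $E$ \emph{$f$-full} if $\Mf(E\cap D)=f(\ell(D))$ for every dyadic cube $D$. Following \cite{Fa}, $\mathcal G^s(\I)$ is the class of $G_\delta$ sets that are $r^t$-full for all $0<t<s$.

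\begin{thm}\label{tp}
Let $U_1\supset U_2\supset\cdots$ be open subsets of $\R^d$, and let $(\nu_L)$ be a sequence of finite absolutely continuous measures on $\I$. Assume that
\begin{itemize}
\item[(i)] $\nu_L(D)\to\cL^d(D)$ for every dyadic cube $D$;
\item[(ii)] $\nu_L(\I\setminus U_N)\to0$ for every $N$;
\item[(iii)] there is $J<\infty$ with $\nu_L(E)^2\le J\,\Mf(E)$ for all $L$ and all Borel sets $E\subset\I$.
\end{itemize}
Then $U=\I\cap\bigcap_NU_N$ is $f$-full. Moreover, every $f$-full Borel set $U$ satisfies $\cH^f(U\cap B)=\cH^f(B)$ for all balls $B\subset\I$.
\end{thm}

We now specialize to matrix sequences. Let $\B$ be the closed unit ball of $\R^d$, and put
\[
W_n=\{x\in\R^d:\|A_nx-y\|_d<\psi(n)\},\qquad W_n(R)=W_n+\sqrt d\,R^{-1}\B,\qquad W_n(\infty)=W_n.
\]
A cube of side $1/R$ that meets $W_n$ lies in $W_n(R)$. Let $\mu_n$ be the measure on $\R^d$ with density $g_n=\one_{W_n}/\vol(\psi(n)\B)$.

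We use a sparse set of scales $\cR$. If $h$ is unbounded, group the dyadic $R$ by the value of $\lfloor\log_2h(R)\rfloor$, and let $\cR$ consist of the largest member of each group. If $h$ is bounded, let $\cR=\{\infty\}$ and $h(\infty)=\lim h$. In both cases
\begin{equation}\label{scales}
\sum_{R\in\cR}\frac1{h(R)}<\infty,\qquad\text{and}\qquad G_n:=\sup_{R\in\cR}\frac{M_n(R)}{h(R)}\one_{W_n(R)}\le\frac1{\Phi_n(f)}.
\end{equation}

\begin{thm}\label{crit}
Let $c_n\ge0$ be such that $\Sigma_L:=\sum_{n\le L}c_n\to\infty$, and put
\[
\nu_L=\frac1{\Sigma_L}\sum_{n\le L}c_n\mu_n|_\I,\qquad J_L=\frac1{\Sigma_L^2}\sum_{m\le n\le L}c_mc_n\int_\I G_m\,d\mu_n.
\]
Suppose that, along some sequence $L\to\infty$, the numbers $J_L$ are bounded and condition {\rm(i)} holds. Then $W(\cA,\psi,y)$ is $f$-full. Condition {\rm(i)} is automatic if $\sigma_1(A_n)\to\infty$.
\end{thm}

\section{Preliminaries}\label{prelim}

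We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The constant may depend on $d$, $\cA$, $f$ and on fixed exponents, but not on $m$, $n$, $P$, $L$, $R$ or $y$. We put $e(t)=e^{2\pi it}$. Deleting finitely many matrices affects none of our statements, and we do so freely.

\subsection{Lattices}
We need three classical facts.

\begin{lem}\label{lattice}
Let $\Lambda$ be a lattice in a Euclidean space $V$ of dimension $p\le d$. Let $\Omega\subset V$ be compact, convex and symmetric about $0$. With constants depending only on $d$:
\begin{enumerate}
\item $\#(\Lambda\cap t\Omega)\le(4t+1)^d\,\#(\Lambda\cap\Omega)$ for $t\ge1$;
\item $\#(\Lambda\cap\Omega)\gtrsim\vol(\Omega)/\covol(\Lambda)$;
\item if $\Lambda\cap\Omega$ spans $V$, then $\#(\Lambda\cap\Omega)\lesssim\vol(\Omega)/\covol(\Lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking differences shows that a translate of $\frac12\Omega$ contains at most $\#(\Lambda\cap\Omega)$ lattice points. A volume argument in the span of $\Omega$ covers $t\Omega$ by at most $(4t+1)^d$ such translates, which gives (1). Averaging over all translates gives (2). In (3), a parallelepiped spanned by $p$ independent vectors of $\Lambda\cap\Omega$ lies in $p\Omega$ and contains a fundamental domain of $\Lambda$. The translates of this domain by $\Lambda\cap\Omega$ are disjoint and lie in $(p+1)\Omega$.
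\end{proof}

\subsection{Fourier estimates}

\begin{lem}\label{fejer}
For finite $P\subset\N$ and $1\le R\le\infty$ there is a trigonometric polynomial
\[
F(z)=\sum_{k\in K_P(R)}b_k\,e(k\cdot z)\ge0,\qquad0\le b_k\le b_0=1,
\]
independent of $y$, such that $F(A_nx-y)\gtrsim M_P(R)$ for all $n\in P$ and $x\in W_n(R)$.
\end{lem}

\begin{proof}
The conditions defining $K_P(R)$ describe a compact symmetric convex set $\Omega$ with $K_P(R)=\Z^d\cap\Omega$. Let $c=1/(12\sqrt d)$, $K'=\Z^d\cap c\Omega$ and
\[
F(z)=\frac1{\#K'}\Big|\sum_{k\in K'}e(k\cdot z)\Big|^2.
\]
Since $K'-K'\subset K_P(R)$, this has the stated form. Let $x=x'+v$ with $x'\in W_n$ and $|v|\le\sqrt d/R$. For $k\in K'$ the number
\[
k\cdot(A_nx-y)=k\cdot(A_nx'-y)+A_n^Tk\cdot v
\]
is within $c+c\sqrt d\le1/6$ of an integer. Hence $F(A_nx-y)\ge\#K'/4$, and $\#K'\gtrsim M_P(R)$ by Lemma \ref{lattice}(1).
\end{proof}

Fix an even Schwartz function $w\ge0$ with $w\ge1$ on $\sqrt d\,\B$, whose Fourier transform $\widehat w$ is supported in the open unit ball. Define
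\[
N_{m,n}(R)=\#\{(k,l)\in K_m(R)\times K_n(\infty):\ |A_m^Tk-A_n^Tl|<1\}.
\]

\begin{lem}\label{est}
The following estimates hold.
\begin{enumerate}
\item $\mu_n(x_0+\sqrt d\,R^{-1}\B)\lesssim R^{-d}M_n(R)$ for $x_0\in\R^d$ and $1\le R<\infty$.
\item $\mu_n(\I\cap W_m(R))\lesssim N_{m,n}(R)/M_m(R)$ for all $m,n$ and $1\le R\le\infty$.
\item If $\sigma_1(A_n)\ge1$ for $n\in P$, then $\Mf\big(\I\cap\bigcup_{n\in P}W_n\big)\lesssim\Phi_P(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Poisson summation,
\begin{equation}\label{poisson}
g_n(x)\lesssim\psi(n)^{-d}\sum_{z\in\Z^d}w\Big(\frac{A_nx-y-z}{\psi(n)}\Big)=\sum_{l\in K_n(\infty)}\widehat w(\psi(n)l)\,e\big(l\cdot(A_nx-y)\big).
\end{equation}
For (1), integrate \eqref{poisson} against $w(R(x-x_0))$. Each term contributes $O(R^{-d})$, and it vanishes unless $|A_n^Tl|<R$.

For (2), take $F$ from Lemma \ref{fejer} with $P=\{m\}$, and integrate \eqref{poisson} against $w(x)F(A_mx-y)$. This function is non-negative, and it is $\gtrsim M_m(R)$ on $\I\cap W_m(R)$. Each pair of frequencies contributes $O(1)$, and at most $N_{m,n}(R)$ pairs contribute.

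For (3), let $R$ be dyadic and take $F$ from Lemma \ref{fejer}. The function $x\mapsto F(A_nx-y)$ is the same for all $n\in P$. Its integral against $w$ is $\widehat w(0)$, because $|A_n^Tk|\ge1$ for $k\ne0$. Covering by cubes of side $1/R$ therefore gives
\begin{equation}\label{cover}
\Mf\Big(\I\cap\bigcup_{n\in P}W_n\Big)\le h(R)\,\cL^d\Big(\I\cap\bigcup_{n\in P}W_n(R)\Big)\lesssim\frac{h(R)}{M_P(R)}.
\end{equation}
As $M_P$ is non-decreasing and $h(2R)\le2^dh(R)$, the infimum of the right side over dyadic $R$ is at most $2^d\Phi_P(f)$.
\end{proof}

The convergence halves of our results follow at once from (3) and the subadditivity of $\Mf$.

\begin{lem}\label{conv}
Let $\sigma_1(A_n)\to\infty$. If $\sum_{P\in\mathcal P}\Phi_P(f)<\infty$ for some partition $\mathcal P$ of $\N$ into finite sets, then $\cH^f(W(\cA,\psi,y))=0$ for every $y$. This applies in particular if $\sum_n\Phi_n(f)<\infty$.
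\end{lem}

\section{The proofs of Theorem \ref{tp} and Theorem \ref{crit}}\label{proofprinciple}

We call $\sum_if(\ell(D_i))$ the \emph{cost} of a family $\{D_i\}$ of dyadic cubes.

\subsection{Proof of Theorem \ref{tp}}
We first show that, for every $N$ and every dyadic cube $D$ with interior $D^\circ$,
\begin{equation}\label{openfull}
\Mf(U_N\cap D^\circ)\ge f(\ell(D)).
\end{equation}
Let $\{D_i\}$ be a cover of $U_N\cap D^\circ$ of finite cost. If some $D_i$ contains $D$, there is nothing to prove. So we may assume that the $D_i$ are disjoint subcubes of $D$. By (iii) and absolute continuity, for every $p$,
\[
\nu_L(D)\le\nu_L(\I\setminus U_N)+\sum_{i\le p}\nu_L(D_i)+\Big(J\sum_{i>p}f(\ell(D_i))\Big)^{1/2}.
\]
Letting $L\to\infty$ and then $p\to\infty$ gives $\cL^d(D)\le\sum_i\cL^d(D_i)$. Since $h$ is non-decreasing, the cost $\sum_ih(1/\ell(D_i))\cL^d(D_i)$ is at least $h(1/\ell(D))\cL^d(D)=f(\ell(D))$. This is \eqref{openfull}.

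Now suppose that, for some dyadic cube $Q$, the set $U\cap Q$ has a cover $\{D_i\}$ of cost less than $f(\ell(Q))$. Call a dyadic cube $D\subset Q$ \emph{light} if it is contained in no $D_i$ and
\[
\sum_{D_i\subset D}f(\ell(D_i))<f(\ell(D)).
\]
Thus $Q$ is light. Let $D$ be light and $N\in\N$. Partition $U_N\cap D^\circ$ into the maximal dyadic cubes $D'$ whose closures lie in this open set. We claim that one of them is light.

If not, keep each $D'$ that is contained in no $D_i$. Its cost is at most that of the cubes $D_i$ inside it. Replace each remaining $D'$ by a cube $D_i$ containing it. These $D_i$ lie in $D$, because $D$ is light, and they lie in no kept cube. We obtain a cover of $U_N\cap D^\circ$ of cost at most $\sum_{D_i\subset D}f(\ell(D_i))$, contradicting \eqref{openfull}.

By the claim there are light cubes $Q=Q_0\supset Q_1\supset\cdots$ with $\overline{Q_N}\subset U_N\cap Q_{N-1}^\circ$. Their common point belongs to $U\cap Q$, hence to some $D_i$. Then $Q_N\subset D_i$ for large $N$, which is impossible. So $U$ is $f$-full.

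Finally let $U$ be any $f$-full Borel set. Summing over the subcubes of $D$ of side $1/R$ gives $\cH^f(U\cap D)\ge3^{-d}h(R)\cL^d(D)$ for all large dyadic $R$. If $h$ is unbounded, then $\cH^f(U\cap D)=\infty$. If $h$ is bounded, then $\cH^f$ is a constant multiple of $\cL^d$, and $U$ has full measure by the Lebesgue density theorem. \qed

\subsection{Proof of Theorem \ref{crit}}
We apply Theorem \ref{tp} with $U_N=\bigcup_{n\ge N}W_n$. Condition (ii) holds because $\Sigma_L\to\infty$. The function $g_n$ has mean $1$ on every translate of $A_n^{-1}\I$, a set of diameter at most $\sqrt d/\sigma_1(A_n)$. So if $\sigma_1(A_n)\to\infty$, then $\mu_n(D)\to\cL^d(D)$, and (i) follows. It remains to prove
\begin{equation}\label{CE}
\nu_L(E)^2\lesssim J_L\,\Mf(E).
\end{equation}

If $h$ is bounded, then $g_m\asymp M_m(\infty)\one_{W_m}\asymp G_m$ and $\cL^d(E)\lesssim\Mf(E)$. In this case \eqref{CE} is the Cauchy--Schwarz inequality for the density of $\nu_L$.

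Let $h$ be unbounded, and take a cover $\{D_i\}$ of $E$. Subdividing the cubes, we can arrange that $1/\ell(D_i)\in\cR$ for all $i$. By the choice of $\cR$ this at most doubles the cost. Keeping only the maximal cubes, we may assume that they are disjoint. Then
\[
\nu_L(E)^2\le\Big(\sum_if(\ell(D_i))\Big)\sum_i\frac{\nu_L(D_i)^2}{f(\ell(D_i))}.
\]
If $D_i$ has side $1/R$ and meets $W_m$, then $D_i\subset W_m(R)$. So by Lemma \ref{est}(1),
\[
\frac{\mu_m(D_i)}{f(\ell(D_i))}\lesssim\frac{M_m(R)}{h(R)}\le\inf_{D_i}G_m.
\]
Hence $\sum_i\mu_m(D_i)\mu_n(D_i)/f(\ell(D_i))\lesssim\int_\I G_m\,d\mu_n$. The left side is symmetric in $m$ and $n$, so only the pairs $m\le n$ are needed. This gives \eqref{CE}. \qed

\section{Proofs of Theorem \ref{main} and Corollary \ref{dim}}\label{proofmain}

\subsection{Common frequencies of a lacunary sequence}
Let $\cA$ be lacunary. Then $\sigma_1(A_n)\gtrsim\theta^{-n}$, and we may assume that $\sigma_1(A_n)\ge2$ for all $n$. Write $\Phi_n=\Phi_n(f)$, and note that $0<\Phi_n\le h(1)$.

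\begin{lem}\label{key}
In each of the cases {\rm(a)--(c)} there is $\vartheta\in(0,1)$ such that, for $m<n$ and $R\in\cR$,
\[
N_{m,n}(R)\lesssim1+\vartheta^{n-m}\Big(\frac1{\Phi_m}+\frac1{\Phi_n}\Big)h(R).
\]
\end{lem}

\begin{proof}
We prove this for all finite $R\ge1$; the case $R=\infty$ follows by a limit. Put
\[
\Delta_j=A_j^T\Z^d,\qquad\Omega=\psi(m)^{-1}A_m^T\B\cap R\B,\qquad Z=\#(\Delta_n\cap\Omega).
\]
Then $\B\subset\Omega$ and $M_m(R)=\#(\Delta_m\cap\Omega)$. In a pair $(k,l)$ counted by $N_{m,n}(R)$, the vector $l$ determines $k$, and $A_n^Tl\in\Omega+\B\subset2\Omega$. So $N_{m,n}(R)\lesssim Z$ by Lemma \ref{lattice}(1). Let $V$ be the span of $\Delta_n\cap\Omega$ and $p=\dim V$. If $p=0$ then $Z=1$, so assume $p\ge1$. We give three bounds for $Z$.

\smallskip
\noindent$\bullet$ \emph{Comparing covolumes.} Suppose that a subspace $V'\supset V$ is invariant under $A_m^T$ and $A_n^T$, and is spanned by points of $\Delta_n\cap C_1\Omega$ for a constant $C_1\ge1$. Then $V'$ is rational, and $\Delta_j\cap V'=A_j^T(\Z^d\cap V')$ for $j=m,n$. Consequently
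\[
\frac{\covol(\Delta_m\cap V')}{\covol(\Delta_n\cap V')}=\Big|\det\big((A_mA_n^{-1})^T|_{V'}\big)\Big|\lesssim\theta^{n-m}.
\]
By Lemma \ref{lattice}(3) and (2),
\begin{equation}\label{b1}
Z\lesssim\frac{\vol(\Omega\cap V')}{\covol(\Delta_n\cap V')}\lesssim\theta^{n-m}M_m(R)\le\frac{\theta^{n-m}h(R)}{\Phi_m}.
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Passing to a finer scale.} Suppose that $\psi$ is non-increasing, and let $t=\theta^{m-n}$. Since $A_m^T=A_n^T(A_mA_n^{-1})^T$, we have $t\Omega\subset C_0\big(\psi(n)^{-1}A_n^T\B\cap tR\B\big)$. Lemma \ref{lattice}(2) and (3), applied in $V$, give $\#(\Delta_n\cap t\Omega)\gtrsim t^pZ$. Hence by Lemma \ref{lattice}(1),
\begin{equation}\label{b2}
Z\lesssim t^{-p}M_n(tR)\le\frac{t^{-p}h(tR)}{\Phi_n}.
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Packing.} Let $R'=\min\{R,\|A_m\|/\psi(m)\}$, so that $\Omega\subset R'\B$. Distinct points of $\Delta_n$ are at least $\sigma_1(A_n)$ apart, and $R'\ge\sigma_1(A_n)$ because $p\ge1$. Thus
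\begin{equation}\label{b3}
Z\lesssim\big(R'/\sigma_1(A_n)\big)^p\lesssim\theta^n(R')^p.
\end{equation}

\smallskip
\emph{Case (a).} Here $h(R)=R^\alpha$ with $\alpha=d-s$. If $p>\alpha$, then \eqref{b2} gives $Z\lesssim\theta^{(p-\alpha)(n-m)}h(R)/\Phi_n$. If $p\le\alpha$, then \eqref{b3} gives $Z\lesssim\theta^nh(R)\lesssim\theta^{n-m}h(R)/\Phi_n$.

\emph{Case (b).} Now $h$ is regularly varying at infinity, with some index $\alpha$. Potter's bounds \cite[Theorem 1.5.6]{BGT} say that, for each $\eta>0$,
\[
t^{\alpha-\eta}\lesssim h(tR)/h(R)\lesssim t^{\alpha+\eta}\qquad(t,R\ge1).
\]
If $p>\alpha$, we use \eqref{b2} with $\eta=(p-\alpha)/2$. If $p=d$, we use \eqref{b1} with $V'=\R^d$. In the remaining case $p\le\alpha$, and some column of $A_n^T$ lies outside $\Omega$. This forces $R<\|A_n\|$ or $1/\psi(m)<\|A_n\|$. So $R'\le\|A_m\|\|A_n\|\le e^{cn}$ for a constant $c$, by \eqref{growth}. For small $\eta$, \eqref{b3} now gives
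\[
Z\lesssim\theta^n(R')^\eta h(R')\le\theta^{n/2}h(R)\lesssim\theta^{(n-m)/2}h(R)/\Phi_n.
\]

\emph{Case (c).} The matrices $A_j^T$ lie in the real span of a commutative ring of integer matrices containing $I$. Let $B_1,\dots,B_q$ generate this ring as an additive group, and put $V'=\sum_iB_iV$. Then $V'\supset V$, and $V'$ is invariant under every $A_j^T$. Since $B_i$ commutes with $A_n^T$ and $A_m^T$, we have $B_i\Delta_n\subset\Delta_n$ and $B_i\Omega\subset\|B_i\|\Omega$. So \eqref{b1} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The convergence case is Lemma \ref{conv}. Assume that $\sum\Phi_n=\infty$, and take $c_n=\Phi_n$ in Theorem \ref{crit}. We must bound $J_L$. Lemma \ref{est}(1) with $R=1$ gives $\mu_n(\I)\lesssim1$. By \eqref{scales}, the diagonal terms satisfy $\Phi_n^2\int_\I G_n\,d\mu_n\lesssim\Phi_n$.

Let $m<n$ and $\varepsilon=\vartheta^{n-m}(\Phi_m^{-1}+\Phi_n^{-1})$. Write $G_m\le G'+G''$, where $G'$ is the supremum in \eqref{scales} over the scales with $\varepsilon h(R)\le1$, and $G''$ is the supremum over the other scales. By Lemmas \ref{est}(2) and \ref{key},
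\[
\int_\I G'\,d\mu_n\lesssim\sum_{R\in\cR}\frac1{h(R)}\lesssim1.
\]

For $G''$ we avoid summing over scales, by using that the sets $W_m(R)$ decrease with $R$. If the set $\{G''>\lambda\}$ is non-empty, it equals $W_m(R)$, where $R$ is the least scale with $\varepsilon h(R)>1$ and $M_m(R)/h(R)>\lambda$. The same two lemmas give
\[
\mu_n(\I\cap\{G''>\lambda\})\lesssim\min\{1,\varepsilon/\lambda\}\le(\varepsilon/\lambda)^{1/2}.
\]
Integrating over $0<\lambda<1/\Phi_m$ yields $\int_\I G''\,d\mu_n\lesssim(\varepsilon/\Phi_m)^{1/2}$. Therefore
\[
\Phi_m\Phi_n\int_\I G_m\,d\mu_n\lesssim\Phi_m\Phi_n+\vartheta^{(n-m)/2}(\Phi_m+\Phi_n).
\]
Summing, we get $J_L\lesssim1+1/\Sigma_L$. So $W(\cA,\psi,y)$ is $f$-full, and the last assertion of Theorem \ref{tp} finishes the proof. \qed

\subsection{Proof of Corollary \ref{dim}}
We may assume that $\sigma_1(A_n)\ge3$ for all $n$. Then $M_n(R)=1$ for $R<\sigma_1(A_n)$, and $M_n(R)\le(3R/\sigma_1(A_n))^d\le R^d$ otherwise. Hence
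\[
\gamma_n:=\sup_{R>1}\frac{\log M_n(R)}{\log R}\in[0,d].
\]
Put $s_0=d-\liminf\gamma_n$.

Let $s_0<s'<s\le d$. For each large $n$ there is $R>1$ with $M_n(R)>R^{d-s'}$, and necessarily $R\ge\sigma_1(A_n)$. Thus $\Phi_n(s)\le\sigma_1(A_n)^{s'-s}$. So $\sum\Phi_n(s)<\infty$, and $\cH^s(W(\cA,\psi,y))=0$ by Lemma \ref{conv}.

Let $0<s<s_0$. Then $\Phi_n(s)=1$ for infinitely many $n$, so the series diverges. Among these $n$ choose a subsequence with $\sigma_1(A_{n_{j+1}})\ge2\|A_{n_j}\|$, along which $\psi$ is either non-increasing or bounded below. In the second case replace $\psi$ by a constant lower bound, which keeps $\Phi_{n_j}(s)$ bounded below. The subsequence is lacunary, so the proof of Theorem \ref{main}(a) shows that $W(\cA,\psi,y)$ is $r^s$-full. This proves everything except the last formula.

For a non-zero rational subspace $V$ of dimension $p$, put
\begin{equation}\label{Pi}
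\Pi_V(R)=\frac1{H(V)}\prod_{j=1}^p\min\Big\{\frac1{\psi(n)},\frac R{\sigma^V_{n,j}}\Big\},\qquad R_i=\frac{\sigma^V_{n,i}}{\psi(n)}\ge\sigma_1(A_n).
\end{equation}
The product is comparable to the volume of $\{v\in V:|v|\le1/\psi(n),\ |A_n^Tv|\le R\}$. By Lemma \ref{lattice}, $M_n(R)\gtrsim\Pi_V(R)$, and the reverse inequality holds when $V$ is the span of $K_n(R)$. Direct substitution gives $\Pi_V(R_i)=R_i^{d-s_n(V,i)}$. Hence $\gamma_n':=d-\inf_V\min_is_n(V,i)$ satisfies $\gamma_n\ge\gamma_n'-o(1)$.

Conversely, $\gamma_n'\ge0$, as the choice $V=\R^d$, $i=d$ shows. The function $\log\Pi_V$ is piecewise linear in $\log R$. It has breaks only at the $R_i$, it is non-positive at $R=1$, and it is constant beyond $R_p$. So $\Pi_V(R)\le R^{\gamma_n'}$ for all $R\ge1$. Thus $M_n(R)\lesssim R^{\gamma_n'}$, and $\gamma_n\le\gamma_n'+o(1)$. \qed

\section{Proofs of Theorem \ref{typical} and Theorem \ref{integer}}\label{proofslow}

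\subsection{Proof of Theorem \ref{typical}}
Let $\delta\in(0,1]$ be a lower bound for the infimum in the definition of separation. Let $\mathbb P$ be the probability measure on the pairs $(x,y)\in\R^d\times\I$ with density proportional to $w(\delta x)$. This density is bounded below on $\I\times\I$. Put $X_n=A_nx-y\bmod1$.

For $m\ne n$ and $(k,l)\in\Z^{2d}\setminus\{0\}$ we have $\mathbb E\,e(k\cdot X_m+l\cdot X_n)=0$. Indeed, the integral in $y$ vanishes unless $l=-k$, and then the integral in $x$ is a multiple of $\widehat w((A_m-A_n)^Tk/\delta)=0$. So the $X_n$ are uniformly distributed on $\R^d/\Z^d$ and pairwise independent.

Each of $g_n$, $\one_{W_n(R)}$ and $G_n$ is a function of $X_n$. We have $\mathbb Eg_n=1$, and by Lemma \ref{fejer} and \eqref{scales},
\begin{equation}\label{mean}
\mathbb E\one_{W_n(R)}\lesssim1/M_n(R),\qquad\mathbb EG_n\lesssim1.
\end{equation}
Write $\Phi_n=\Phi_n(f)$. The first inequality in \eqref{cover} needs no assumption on $A_n$. Together with \eqref{mean} it gives $\int_\I\Mf(\I\cap W_n)\,dy\lesssim\Phi_n$. So if $\sum\Phi_n<\infty$, then $\sum\Mf(\I\cap W_n)<\infty$ for almost every $y$. This proves the convergence case.

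Assume that $\sum\Phi_n=\infty$, and take $c_n=\Phi_n$. By independence $\mathbb E(G_mg_n)\lesssim1$ for $m<n$, while $\mathbb E(G_ng_n)\le1/\Phi_n$. Hence
\begin{equation}\label{Jmean}
\int_\I J_L\,dy\lesssim1+1/\Sigma_L.
\end{equation}

It remains to check condition (i). Fix $0<r\le1$, and let $Y_n=\mu_n(x+r\B)/\vol(r\B)$. This is a function of $X_n$ with mean $1$, and $Y_n\lesssim M_n(1/r)\le h(1/r)/\Phi_n$ by Lemma \ref{est}(1). So $\overline Y_L=\Sigma_L^{-1}\sum_{n\le L}\Phi_nY_n$ has mean $1$ and variance $\lesssim h(1/r)/\Sigma_L$.

For a dyadic cube $D$ let $D_r=\{x:x+r\B\subset D\}$. By Fubini's theorem $\nu_L(D)\ge\int_{D_r}\overline Y_L\,dx$. Consequently
\[
\limsup_{L\to\infty}\int_\I\big(\cL^d(D)-\nu_L(D)\big)_+\,dy\le\cL^d(D\setminus D_r),
\]
and the right side tends to $0$ with $r$. Since $\int_\I\nu_L(D)\,dy=\cL^d(D)$, it follows that $\nu_L(D)\to\cL^d(D)$ in $L^1(dy)$.

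A diagonal argument gives one sequence of $L$ along which (i) holds for almost every $y$. By \eqref{Jmean} and Fatou's lemma, $\liminf J_L<\infty$ along this sequence for almost every $y$. Theorem \ref{crit} now gives the zero--full law. The dimension formula follows by taking $f(r)=r^s$ for all rational $s\in(0,d]$. \qed

\subsection{Proof of Theorem \ref{integer}}
The upper bound is Lemma \ref{conv}. For the lower bound we may assume that $\sigma_1(A_n)\ge1$ for all $n$. We may also round $\psi(n)$ down to a power of $2$. This shrinks $W(\cA,\psi,y)$, and by Lemma \ref{lattice}(1) it does not change $s^*$.

\begin{lem}\label{divisor}
The family $\cV$ of non-zero subspaces of the form $\ker(A_m-A_n)^T$, $m,n\in\N$, has at most $2^d$ members. Moreover, for every $\varepsilon>0$ and all $\xi\in\Z^d\setminus\{0\}$,
\[
\#\{k\in\Z^d:\ A_n^Tk=\xi\text{ for some }n\}\lesssim|\xi|^\varepsilon.
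\]
\end{lem}

\begin{proof}
The matrices $A_n$ span a space of finite dimension. So they have a common eigenbasis $v_1,\dots,v_d$ with coordinates in the ring of integers $\mathcal O$ of a number field. Write $A_nv_i=\alpha_{n,i}v_i$, with $\alpha_{n,i}\in\mathcal O\setminus\{0\}$. The kernel of $(A_m-A_n)^T$ is defined by the equations $k\cdot v_i=0$ for those $i$ with $\alpha_{m,i}\ne\alpha_{n,i}$. This proves the first claim.

If $A_n^Tk=\xi$, then $|k|\le|\xi|$ and $\xi\cdot v_i=\alpha_{n,i}(k\cdot v_i)$. If $\xi\cdot v_i=0$, then $k\cdot v_i=0$. Otherwise $k\cdot v_i$ divides $\xi\cdot v_i$ in $\mathcal O$, and all conjugates of both numbers are $O(|\xi|)$. By the divisor bound there are $O(|\xi|^\varepsilon)$ possibilities for the ideal $(k\cdot v_i)$. Two generators of this ideal with conjugates $O(|\xi|)$ differ by a unit whose logarithmic embedding has size $O(\log2|\xi|)$. By Dirichlet's unit theorem there are $O(|\xi|^\varepsilon)$ such units. Since the numbers $k\cdot v_i$ determine $k$ and $\varepsilon$ is arbitrary, the second claim follows.
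\end{proof}

Fix $0<t<s<s'<s^*(\cA,\psi)$. We show that $W(\cA,\psi,y)$ is $r^t$-full. Below, $R$ is always dyadic.

\smallskip
\noindent$\bullet$ \emph{Choosing the weights.} Put $q_n(R)=\min\{1/\psi(n),R\}$. Since $|k|\le|A_n^Tk|$, the condition $|k|\le1/\psi(n)$ in the definition of $K_n(R)$ may be replaced by $|k|\le q_n(R)$.

Given $V\in\cV$ and $R$, call $m$ and $n$ equivalent if $A_m^T=A_n^T$ on $V$ and $q_m(R)=q_n(R)$. Each class $P$ is finite, because $\sigma_1(A_n)\to\infty$. We call the triple $Z=(V,R,P)$ a \emph{cell}, and write $n\in Z$ for $n\in P$. The set $K_n(R)\cap V$ is the same for all $n\in Z$. Let $M(Z)$ be its cardinality, and put $\kappa(Z)=R^{d-s}/M(Z)$.

We choose the weights greedily, as in the covering algorithm of Bar-Yehuda and Even \cite{BE}:
\[
c_n=\min_{Z\ni n}\Big(\kappa(Z)-\sum_{m\in Z,\ m<n}c_m\Big).
\]
The minimum exists, since $\kappa(Z)\ge R^{d-s}/M_n(\infty)\to\infty$ as $R\to\infty$. By induction $c_n\ge0$, and
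\begin{equation}\label{capacity}
c(Z):=\sum_{n\in Z}c_n\le\kappa(Z)\qquad\text{for every cell }Z.
\end{equation}
Moreover, each $n$ lies in a cell $Z(n)$ for which equality holds.

Partition $\N$ according to the value of $Z(n)$. The part $P'$ belonging to $Z=(V,R,P)$ is a subset of $P$. So $M_{P'}(R)\ge M(Z)$, and $\Phi_{P'}(s')\le R^{s-s'}\kappa(Z)=R^{s-s'}c(Z)$. Each $n$ lies in at most $2^d$ cells with a given $R$. Hence
\[
\sum_{P'}\Phi_{P'}(s')\le2^d\sum_RR^{s-s'}\sum_nc_n.
\]
The left side is infinite because $s'<s^*$. Therefore $\sum c_n=\infty$.

\smallskip
\noindent$\bullet$ \emph{Estimating $J_L$.} Fix $R$ and $L$. Let $a(\xi,k,q)$ be the sum of $c_n$ over those $n\le L$ with $k\in K_n(R)$, $A_n^Tk=\xi$ and $q_n(R)=q$. For integer matrices, the inequality in the definition of $N_{m,n}(R)$ forces $A_m^Tk=A_n^Tl$. There are $1+\log_2R$ possible values of $q$. So Lemma \ref{divisor} and the Cauchy--Schwarz inequality give
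\[
\sum_{m,n\le L}c_mc_nN_{m,n}(R)=\Sigma_L^2+\sum_{\xi\ne0}\Big(\sum_{k,q}a(\xi,k,q)\Big)^2\lesssim\Sigma_L^2+R^{(s-t)/2}\sum_{\xi\ne0}\sum_{k,q}a(\xi,k,q)^2.
\]

Expand the last square. A pair $(m,n)$ contributes only if $q_m(R)=q_n(R)$ and $V=\ker(A_m-A_n)^T$ is non-zero. In that case $m$ lies in the cell $Z_V(n)$ that has parameters $(V,R)$ and contains $n$, and the contribution is at most $c_mc_nM(Z_V(n))$. By \eqref{capacity},
\[
\sum_{\xi\ne0}\sum_{k,q}a(\xi,k,q)^2\le\sum_{n\le L}c_n\sum_{V\in\cV}c(Z_V(n))\,M(Z_V(n))\le2^dR^{d-s}\Sigma_L.
\]

For $f(r)=r^t$, Lemma \ref{est}(2) gives $\int_\I G_m\,d\mu_n\lesssim\sum_RR^{t-d}N_{m,n}(R)$. We conclude that
\[
J_L\lesssim\sum_R\Big(R^{t-d}+\frac{R^{(t-s)/2}}{\Sigma_L}\Big)\lesssim1+\frac1{\Sigma_L},
\]
and Theorem \ref{crit} completes the proof. \qed

\section{Proofs of Theorem \ref{sharp} and Example \ref{ex}}

\subsection{Proof of Theorem \ref{sharp}}
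In (1)--(3) the sequence is divided into blocks, and all the matrices of a block share one frequency. Let $a\in\N$ and $q\ge1$. Suppose that $A_n^Tu=(a,0)$ for some $u\in\Z^2$ with $|u|\psi(n)\le3/q$. Since $y=0$,
\begin{equation}\label{strips}
\I\cap W_n\subset\{x\in\I:\ \dist(ax_1,\Z)\le3/q\}.
\end{equation}
The set on the right is covered by $O(a^2q)$ squares of side $1/(aq)$, so its content $\Mf$ is $O(h(aq)/q)$. We also use the trivial bound $M_n(R)\lesssim\psi(n)^{-2}$.

\smallskip
(1) Fix an integer $\alpha\ge C+2$. Let $q$ run through a rapidly increasing sequence of large integers, and put $a=q^\alpha$, $b=q^q$. The block of $q$ consists of the matrices
\[
A_{q,j}=\begin{pmatrix}a-j^2&-jb\\j&b\end{pmatrix},\qquad q<j\le2q,
\]
and $\psi=q^{-2}$ on this block. We have $\det A_{q,j}=ab$ and $\|A_{q,j}\|\lesssim qb$, so $\sigma_1(A_{q,j})\gtrsim q^{\alpha-1}$. If $q$ grows fast enough, then the indices in this block satisfy $n\le2q$, and $\sigma_1(A_{q,j})$ exceeds both $n^C$ and the norms of the matrices in earlier blocks. Also $\det(A_{q,j}-A_{q,i})=(j-i)^2b$. So the sequence is separated.

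The second coordinate of $A_{q,j}^Tk$ is $b(k_2-jk_1)$. For $R<b$, the set $K_n(R)$ therefore consists of multiples of $u=(1,j)$, and $M_n(R)\le2q$. For $R\ge b$ we have $M_n(R)\lesssim q^4$. Hence for each $s<2$ and all large $q$, we get $\Phi_n(s)\ge1/(2q)$ throughout the block. Thus $s^*(\cA,\psi)=s(\cA,\psi)=2$.

On the other hand $A_{q,j}^Tu=(a,0)$ and $|u|\le3q$. So \eqref{strips} holds for the whole block, and $\dimh W\le(2\alpha+1)/(\alpha+1)<2$.

\smallskip
For (2) and (3), the $i$-th block has $2^i$ members. They correspond to the vectors $u=(1,4^j)$, $j=2^i,2^i-1,\dots,1$, in this order. Let $O_u$ be the rotation taking $(1,0)$ to $u/|u|$, and put
\[
A_n=O_u\begin{pmatrix}a/|u|&0\\0&b_n\end{pmatrix}.
\]
Here $a\in\N$ is constant on the block, and $a/|u|$ at least doubles at each step within it. We take $a$ and $b_n$ so large that both diagonal entries at least double at every step of the whole sequence. Then $\|A_mA_n^{-1}\|\le2^{m-n}$ for $m\le n$, so $\cA$ is lacunary. We have $A_n^Tu=(a,0)$, and $|A_n^Tk|\ge b_n/|u|$ for $k\in\Z^2\setminus\Z u$. Hence
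\begin{equation}\label{rankone}
M_n(R)\le1+2\min\Big\{\frac Ra,\frac1{|u|\psi(n)}\Big\}\qquad\text{for }R<b_n/|u|.
\end{equation}
In each case we arrange that $|u|\psi(n)\le1/q$, $h(aq)/q=2^{-i}$ and $\Phi_n(f)\gtrsim2^{-i}$ on the $i$-th block. The series then diverges, while $\cH^f(W)=0$ by \eqref{strips}.

\smallskip
(2) Here $h(R)=R^{1/2}$. Take $q=4^ia$, $\psi(n)=1/(q|u|)$ and $b_n\ge|u|\psi(n)^{-4}$. For $R<b_n/|u|$, \eqref{rankone} gives $M_n(R)\le1+2(Rq/a)^{1/2}\lesssim2^ih(R)$. For larger $R$ we have $M_n(R)\lesssim\psi(n)^{-2}\le h(R)$.

\smallskip
(3) We construct $h$ together with the blocks, starting from $R_0=1$ and $h(1)=1$. Suppose that $h$ is defined on $[1,R_{i-1}]$. Take $q=2^ih(R_{i-1})$ and $a\ge R_{i-1}$. On the $i$-th block let $\psi$ be a constant $\psi_i$, smaller than all earlier values, with $|u|\psi_i\le1/q$ for all $u$ in the block. Put $R_i=aq\psi_i^{-2}$, take $b_n\ge|u|R_i$, and define
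\[
h(R)=h(R_{i-1})\max\{1,R/(aq)\},\qquad R_{i-1}\le R\le R_i.
\]
Since $h$ is non-decreasing and $h(R)/R$ is non-increasing, $f(r)=r^2h(1/r)$ is a dimension function. By \eqref{rankone}, $M_n(R)\le3\le3h(R)$ for $R\le a$, and $M_n(R)\le3R/a\le3\cdot2^ih(R)$ for $a\le R<R_i$. For $R\ge R_i$ we have $M_n(R)\lesssim\psi_i^{-2}\le h(R)$.

\smallskip
(4) Choose squarefree integers $N_i$ with $\prod_{p\mid N_i}(1-\frac1{2p})\le2^{-i}$, and let $t_i$ be the number of divisors of $N_i$. Reducing fractions to lowest terms gives, for $\rho>0$,
\[
\cL^1\Big(\bigcup_{q\mid N_i}\{x\in[0,1):\dist(qx,\Z)<\rho\}\Big)\le2\rho\sum_{q\mid N_i}\frac{\varphi(q)}q\le2^{1-i}t_i\rho.
\]
This measure is unchanged if every $q$ is multiplied by the same $b\in\N$.

Let the $i$-th block consist of $L_i$ groups $\{bq:q\mid N_i\}$, listed in increasing order, where each $b$ is at least twice the preceding term. Consecutive ratios in the block are at least $1+1/N_i$. Put $\psi=1/(L_it_i)$ on the block. Take $L_i$ so large that $\psi$ is non-increasing and that $\varepsilon_n\le1/N_{i+1}$ from the end of the block onwards. Each block contributes $1$ to $\sum\psi(n)$, and the union of its sets $[0,1)\cap W_n$ has measure at most $2^{1-i}$. The Borel--Cantelli lemma gives $\cL^1(W)=0$. \qed

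\subsection{Proof of Example \ref{ex}}
Write $q=2^n$. The singular values are comparable to $q$ and $q^6$. Both $A_n^T\Z^2$ and $A_n\Z^2$ equal $q^2\Z\times q^5\Z$, so both sequences have the lattice $q^{-2}\Z\times q^{-5}\Z$. Substituting in the definitions of \cite[\S1.1]{HHLW} gives $\underline s=\min\{3/2,12/7\}$ and $\overline s=\min\{2,12/7\}$.

For $k\in\Z^2$ with $|k|\le q/2$,
\[
|A_n^Tk|\asymp q^2|k_1|+q^6|k_2|,\qquad|A_nk|\asymp q^6|k_1|+q^5|k_2|.
\]
Let $\chi(t)=\min\{1,\max\{0,t\}\}$. Then $M_n(q^\rho)\asymp q^{\chi(\rho-2)+\chi(\rho-6)}$ for the first sequence, and $M_n(q^\rho)\asymp q^{\chi(\rho-5)+\chi(\rho-6)}$ for the second. The exponent divided by $\rho$ has maximum $1/3$, at $\rho=3$, in the first case. It has maximum $2/7$, at $\rho=7$, in the second. Now apply Corollary \ref{dim}. \qed

\section{Proof of the result in Section \ref{appl}}

\begin{proof}[Proof of Corollary \ref{dyn}]
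We have $\|A^{-n}\|\lesssim\theta^n$ for some $\theta<1$, and the matrices $I-A^{-n}$ and their inverses are bounded. Since $A^n-I=A^n(I-A^{-n})$, both $(A^n)$ and $(A^n-I)$ are lacunary, and $|(A^n-I)^Tk|\asymp|(A^n)^Tk|$. By Lemma \ref{lattice}(1), the two sequences have comparable $M_n(R)$, and hence comparable $\Phi_n(f)$. Both are rationally commutative, so Theorem \ref{main}(c) gives the first assertion.

Suppose that the characteristic polynomial is irreducible. If $k\in K_n(R)$ is non-zero, then $k,A^Tk,\dots,(A^T)^{d-1}k$ span $\R^d$. They lie in a bounded dilate of the convex body defining $K_n(R)$. By Lemma \ref{lattice}, $M_n(R)\asymp\max\{1,\Pi_{\R^d}(R)\}$, in the notation of \eqref{Pi}. As $A$ is diagonalizable over $\mathbb C$, we have $\sigma_j(A^n)\asymp|\lambda_j|^n$. Putting $r=1/R$, we obtain
\[
\Phi_n(f)\asymp\min\Big\{1,\ \inf_{0<r\le1}f(r)\prod_{j=1}^d\max\{|\lambda_j|^n,\psi(n)/r\}\Big\}.
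\]
Truncating the terms at $1$ does not affect convergence, so the second assertion follows.
\end{proof}

\end{document}
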